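\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Omr}{\Omega_r}
\newcommand{\curl}{{\rm curl\,}}
\newcommand{\RR}{{\bf R}}
\newcommand{\CC}{{\bf C}}
\newcommand{\re}{{\rm Re\,}}
\newcommand{\im}{{\rm Im\,}}
\newcommand{\Pf}{\noindent{\it Proof: \ }}
\newcommand{\QED}{\hfill$\diamondsuit$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Vortex planes in the Lawrence--Doniach model\\
at small coupling:\\
a short proof by exact elimination of the phases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a stack of $N+1$ superconducting planes of finite width in a
parallel magnetic field. Alama, Berlinsky, \& Bronsard proved that, for
weak Josephson coupling and outside a discrete set of applied fields, the
Lawrence--Doniach energy has exactly $2^N$ low-energy critical points and
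is minimized by ``vortex planes''. We give an elementary proof of their
theorem. In gauge-invariant coordinates the equations for the $N$
interlayer phase constants can be solved in closed form, with two
solutions per gap. Each of the $2^N$ choices leaves a locally convex
problem, which is solved by the contraction principle. The same argument
identifies the global minimizer on an interval of couplings which is
independent of $N$.
\end{abstract}

\section{Introduction}

The model of Lawrence \& Doniach \cite{LD} describes a layered
superconductor as a stack of Ginzburg--Landau planes, each joined to its
neighbors by Josephson tunnelling. We study the case where the planes
lie at heights $z_n=np$, $n=0,\dots,N$, have width $2L$ in the
$x$-direction, and are exposed to a field $H\hat y$. Nothing depends on
$y$. Let $I=[-L,L]$ and $D=I\times[0,Np]$. A {\it configuration}
$U=(\psi_n,\vec A)$ consists of order parameters $\psi_n\in H^1(I;\CC)$
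and a potential $\vec A=(A_x,A_z)\in H^1(D;\RR^2)$, with local field
$h=\curl\vec A=\partial_zA_x-\partial_xA_z$. In units of $H_c^2/4\pi$,
its free energy is
\begin{align*}
\Omr(U)={}&p\sum_{n=0}^N\int_I\left[\frac1{\kappa^2}
 \big|\psi_n'-iA_x(x,z_n)\psi_n\big|^2
 +\frac12\big(|\psi_n|^2-1\big)^2\right]dx\\
&+\frac{rp}2\sum_{n=1}^N\int_I\left|\psi_n-\psi_{n-1}
 \exp\Big(i\int_{z_{n-1}}^{z_n}A_z\,dz\Big)\right|^2dx\\
&+\frac1{\kappa^2}\iint_D(h-H)^2\,dx\,dz .
\end{align*}
Here $\kappa>0$ is the Ginzburg--Landau parameter and $r>0$ is the
strength of the coupling. The energy is invariant under the gauge
transformations
$(\psi_n,\vec A)\mapsto(\psi_ne^{i\chi(\cdot,z_n)},\vec A+\nabla\chi)$,
$\chi\in H^2(D)$. Configurations are {\it physically distinct} if no such
transformation relates them.

\smallskip

Theodorakis \cite{Th} and Kuplevakhsky \cite{K99} described solutions
whose Josephson vortices are stacked one above another in ``vortex
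planes''. Alama, Berlinsky, \& Bronsard \cite[Theorem 4.1]{ABB} proved
that these are the global minimizers when $\sin(HpL)\ne0$ and $r$ is
small, and that there are then exactly $2^N$ physically distinct critical
points of low energy. Theirs is the only earlier proof we know. The
difficulty is that at $r=0$ the minimizers form an $N$-torus, since each
$\psi_n$ may be rotated freely. They fix the Coulomb gauge, using elliptic
regularity on a polygon, and show that the Hessian along the torus is
Fredholm. A Lyapunov--Schmidt reduction then produces an implicitly
defined function on the torus, whose critical points are counted by a
second use of the implicit function theorem and a compactness argument.
The existence of a minimizer comes from Chapman, Du, \& Gunzburger
\cite{CDG}.

\smallskip

In this paper we eliminate the variables in the opposite order. The phase
constant $\delta_n$ of the $n$th gap enters the energy through a single
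term
$$-rp\,\re\big(e^{i\delta_n}Z_n\big),$$
where the complex number $Z_n$ depends on none of the phase constants. At
low energy $Z_n$ is close to $2\sin(HpL)/(Hp)$, and so is not zero. The
energy is therefore stationary in $\delta_n$ exactly when
$e^{i\delta_n}Z_n=\pm|Z_n|$. These $N$ signs account for the $2^N$
critical points, and the minimizer has $+$ in every gap. Once the signs
are chosen no degeneracy remains: the energy is the square of a Hilbert
norm plus a small perturbation. Existence, uniqueness and minimality then
follow from one bound on the Hessian. We need no gauge fixing, Fredholm
theory or compactness, and we use no result of \cite{ABB} or \cite{CDG}.
The outcome is Theorem~\ref{main}, which contains the theorem of
\cite{ABB}.

\smallskip

Several ingredients are borrowed. The gauge-invariant quantities and the
identity (\ref{stokes}) are standard, and appear in \cite{ABB}. The
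integral $Z_n$, and optimization over a constant phase, are familiar from
the Fraunhofer pattern of a single junction \cite[Chapter 6]{T}.
Kuplevakhsky \cite{K02} labels solutions of the constant-modulus
approximation by the values $\delta_n\in\pi{\bf Z}$, using reflection
symmetry. Serfaty \cite{S} uses local convexity to prove uniqueness of
vortex-free Ginzburg--Landau solutions. Treating a weakly coupled chain in
the maximum norm, so that its length does not matter, is the idea of the
anti-continuum limit; see MacKay \& Aubry \cite{MA}.

\subsection{Gauge-invariant setting}

Call $U$ {\it zero-free} if no $\psi_n$ vanishes anywhere on $I$. Such
configurations form an open set, and Lemma~\ref{local} will show that they
are the only ones we need. For them $\psi_n=f_ne^{i\phi_n}$, with real
$f_n,\phi_n\in H^1(I)$ and $f_n>0$. We set
\begin{gather*}
u_n=f_n-1,\qquad V_n=\phi_n'-A_x(\cdot,z_n)\qquad(0\le n\le N),\\
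\Phi_n=\phi_n-\phi_{n-1}-\int_{z_{n-1}}^{z_n}A_z\,dz,\qquad
\delta_n=\Phi_n(0)\qquad(1\le n\le N).
\end{gather*}
We also set $b_n(x,t)=h(x,z_{n-1}+t)-H$ for $0<t<p$ and $1\le n\le N$, and
$b_0=0$. Differentiating $\Phi_n$ and using
$A_x(\cdot,z_n)-A_x(\cdot,z_{n-1})=\int_{z_{n-1}}^{z_n}\partial_zA_x\,dz$,
we find
\begin{equation}\label{stokes}
\Phi_n=\delta_n+\theta_n,\qquad
\theta_n(x):=Hpx+\int_0^x\Big(V_n-V_{n-1}+\int_0^pb_n\,dt\Big)\,d\bar x .
\end{equation}

Each triple $w_n=(u_n,V_n,b_n)$ lies in the real Hilbert space
$$X=H^1(I)\times L^2(I)\times L^2(I\times(0,p)).$$
For $v=(u,V,b)\in X$ and $f=1+u$, we define the norm and the decoupled
energy of $v$ by
\begin{align*}
\|v\|^2&=p\int_I\Big(2u^2+\frac{(u')^2+V^2}{\kappa^2}\Big)dx
 +\frac1{\kappa^2}\iint b^2\,dx\,dt,\\
e(v)&=p\int_I\Big(\frac12(f^2-1)^2+\frac{(u')^2+f^2V^2}{\kappa^2}\Big)dx
 +\frac1{\kappa^2}\iint b^2\,dx\,dt .
\end{align*}
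Let $W=\{w=(w_0,\dots,w_N)\in X^{N+1}:\ b_0=0\}$, and put
$$Q_n(w)=\frac12\int_I(f_n^2+f_{n-1}^2)\,dx,\qquad
Z_n(w)=\int_If_nf_{n-1}e^{i\theta_n}\,dx .$$
Thus $Q_n=Q(w_{n-1},w_n)$ and $Z_n=Z(w_{n-1},w_n)$, for functions $Q,Z$ on
$X\times X$ which do not depend on $n$, $N$ or $r$, and $|Z|\le Q$. The
functions $e,Q,Z$ are smooth, because $f_n$ and $\theta_n$ are continuous
affine functions of $w$ with values in the Banach algebra $C(I)$.
Expanding the square in the coupling term gives
\begin{equation}\label{E}
\Omr(U)=E(w,\delta):=\sum_{n=0}^Ne(w_n)
 +rp\sum_{n=1}^N\Big[Q_n(w)-\re\big(e^{i\delta_n}Z_n(w)\big)\Big].
\end{equation}
The variables $w$ and $\delta$ may be varied independently:

\begin{lem}\label{coords}
The map $U\mapsto(w,\delta)$ induces a bijection from gauge classes of
zero-free configurations onto
$\{w\in W:\ u_n>-1\mbox{ for all }n\}\times(\RR/2\pi{\bf Z})^N$.
Moreover, $U$ is critical for $\Omr$ if and only if $(w,\delta)$ is
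critical for $E$.
\end{lem}

\Pf
The map $(f_n,\phi_n,\vec A)\mapsto(w,\delta)\in W\times\RR^N$ is affine
and continuous. If we drop the condition $f_n>0$, it is also onto. Indeed,
$w$ prescribes $f_n$ and $h\in L^2(D)$. A double sine series gives
$\eta\in H^2(D)$ with $\Delta\eta=h$, and
$\vec A=(\partial_z\eta,-\partial_x\eta)$ has curl $h$. We take for
$\phi_n$ a primitive of $V_n+A_x(\cdot,z_n)$, choosing the constants one
after another to match $\delta_1,\dots,\delta_N$. The statement about
critical points now follows from the chain rule, since $(f_n,\phi_n)$ are
smooth local coordinates for a nonvanishing $\psi_n$.

Clearly $w$ and $\delta$ (mod $2\pi$) are gauge invariant. Conversely,
suppose $U$ and $\tilde U$ have the same image. Then $\tilde A-\vec A$ is
curl-free on a rectangle, so it equals $\nabla\chi$ with $\chi\in H^2(D)$.
Since the $V_n$ agree, each $\tilde\phi_n-\phi_n-\chi(\cdot,z_n)$ is
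constant. Since the $\delta_n$ agree, these constants are equal mod
$2\pi$, and we absorb them into $\chi$.
\QED

\section{The energy at $r=0$}

At $r=0$ the energy is $\sum_ne(w_n)$. The norm of $X$ was chosen to be
the quadratic part of $e$:
$$e(v)=\|v\|^2+R(v),\qquad
R(v)=p\int_I\Big(2u^3+\frac{u^4}2+\frac{(2u+u^2)V^2}{\kappa^2}\Big)dx .$$

\begin{lem}\label{site}
For every sufficiently small $\rho>0$ and all $v=(u,V,b)\in X$:
\begin{enumerate}
\item[(a)] if $\|v\|\le\rho$, then $\sup|u|\le\frac12$ and
$\|D^2R(v)\|\le\frac12$;
\item[(b)] if $\|v\|>\rho$ and $u>-1$, then $e(v)>\rho^2/4$.
\end{enumerate}
\end{lem}

\Pf
Part (a) holds because $H^1(I)$ embeds in $C(I)$ and $D^2R(0)=0$. For (b),
suppose $u>-1$ and $e(v)\le\rho^2/4$. Since $(f^2-1)^2\ge u^2$, we have
$\|(u,0,0)\|^2\le4e(v)\le\rho^2$. By (a), $f\ge\frac12$. Comparing term by
term now gives $\|v\|^2\le4e(v)\le\rho^2$.
\QED

\section{Removing the degeneracy}

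From now on we assume $\sin(HpL)\neq0$, so that
$$Z_*:=Z(0,0)=\int_Ie^{iHpx}\,dx=\frac{2\sin(HpL)}{Hp}\ne0 .$$
The two nonnegative functions $g_{\pm1}=p\,(Q\mp|Z|)$ on $X\times X$ are
then smooth near the origin. By continuity we may fix $\rho\in(0,1]$ as in
Lemma~\ref{site}, and $M\ge1$, with the following property. Whenever both
arguments have norm at most $\rho$,
\begin{equation}\label{bounds}
|Z-Z_*|<|Z_*|,
\end{equation}
and $g_{\pm1}$ and their first and second partial derivatives have norm at
most $M$. Set
$$\epsilon_0=\frac{\rho^2}8,\qquad r_0=\frac{\epsilon_0}{2M}.$$
These constants depend only on $L,\kappa,H,p$. We assume $0<r<r_0$
throughout, and write
$$|w|_\infty=\max_n\|w_n\|,\qquad B=\{w\in W:\ |w|_\infty\le\rho\}.$$
For $\sigma\in\{\pm1\}^N$ define
$$F_\sigma(w)=\sum_{n=0}^Ne(w_n)+r\sum_{n=1}^Ng_{\sigma_n}(w_{n-1},w_n),$$
and abbreviate $\sigma=(1,\dots,1)$ by $+$. By (\ref{E}),
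\begin{equation}\label{lower}
E(w,\delta)\ge F_+(w),\quad\mbox{with equality iff }
e^{i\delta_n}Z_n=|Z_n|\mbox{ for all }n.
\end{equation}

We first solve for the phases.

\begin{lem}\label{phases}
Let $w\in B$. Then $(w,\delta)$ is critical for $E$ if and only if, for
some $\sigma\in\{\pm1\}^N$,
\begin{equation}\label{signs}
e^{i\delta_n}Z_n(w)=\sigma_n|Z_n(w)|,\qquad n=1,\dots,N,
\end{equation}
and $DF_\sigma(w)=0$. In that case $E(w,\delta)=F_\sigma(w)$.
\end{lem}

\Pf
We have $\partial E/\partial\delta_n=rp\,\im(e^{i\delta_n}Z_n)$, so
$D_\delta E=0$ if and only if (\ref{signs}) holds for some $\sigma$. In
that case $E(w,\delta)=F_\sigma(w)$. Also $Z_n\ne0$ by (\ref{bounds}), and
$$\sigma_nD|Z_n|=\re\Big(\frac{\sigma_n\overline{Z_n}}{|Z_n|}\,DZ_n\Big)
=\re\big(e^{i\delta_n}DZ_n\big).$$
Hence $D_wE(w,\delta)=DF_\sigma(w)$.
\QED

Next we solve for $w$.

\begin{lem}\label{convex}
Each $F_\sigma$ has exactly one critical point $w^\sigma$ in $B$. It is
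the unique minimizer of $F_\sigma$ in $B$, and $|w^\sigma|_\infty\le2Mr$.
Each $Z_n(w^\sigma)$ is real and has the sign of $Z_*$.
\end{lem}

\Pf
Write $F_\sigma(w)=\sum_n\|w_n\|^2+P(w)$, so that $P$ collects the terms
$R(w_n)$ and $rg_{\sigma_n}$. Let $a_{nm}=a_{mn}$ be the norm of
$D_{w_n}D_{w_m}P$ at a point of $B$. The variable $w_n$ occurs in one term
$R$ and at most two terms $g$, each with two arguments. Therefore
\begin{equation}\label{rows}
\sum_ma_{nm}\le\tfrac12+4Mr\le1\qquad\mbox{for every }n .
\end{equation}
The critical points of $F_\sigma$ are the fixed points of
$T=-\frac12\nabla P$, where the gradient is taken for the Hilbert norm
$(\sum_n\|w_n\|^2)^{1/2}$ on $W$. By (\ref{rows}), $T$ is
$\frac12$-Lipschitz on $B$ for $|\cdot|_\infty$. Since $DR(0)=0$, we have
$|T(0)|_\infty\le Mr<\rho/2$. Thus $T$ is a contraction of $B$ into
itself, and its unique fixed point satisfies $|w^\sigma|_\infty\le2Mr$.

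By (\ref{rows}) and symmetry,
$\sum_{n,m}a_{nm}\|\xi_n\|\|\xi_m\|\le\sum_n\|\xi_n\|^2$ for $\xi\in W$.
So on $B$,
\begin{equation}\label{hessian}
\sum_n\|\xi_n\|^2\le D^2F_\sigma[\xi,\xi]\le3\sum_n\|\xi_n\|^2 .
\end{equation}
Hence $F_\sigma$ is strictly convex on $B$, and $w^\sigma$ is its unique
minimizer there.

Finally, replace $x$ by $-x$ in all the functions $u_n,V_n,b_n$. This
turns $\theta_n(x)$ into $-\theta_n(-x)$ and $Z_n$ into $\overline{Z_n}$,
so it preserves $B$ and $F_\sigma$. By uniqueness it fixes $w^\sigma$.
Thus $Z_n(w^\sigma)$ is real, and (\ref{bounds}) gives its sign.
\QED

It remains to see that configurations of low energy cannot leave $B$. Let
$\mu:=F_+(w^+)\ge0$.

\begin{lem}\label{local}
Every configuration with $\Omr(U)\le\mu+\epsilon_0$ is zero-free and has
$w\in B$.
\end{lem}

\Pf
Suppose first that $U$ is zero-free and that $\|w_n\|>\rho$ for exactly
$k\ge1$ indices. Replace those $w_n$ by $0$, obtaining $\hat w\in B$. By
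Lemma~\ref{site}(b), this lowers $\sum_ne(w_n)$ by at least
$2k\epsilon_0$. It alters at most $2k$ of the terms $g_{+1}$, each of
which was nonnegative before and is at most $M$ afterwards. By
(\ref{lower}) and Lemma~\ref{convex},
\begin{equation}\label{gap}
\Omr(U)\ge F_+(w)\ge F_+(\hat w)+2k(\epsilon_0-Mr)
\ge\mu+2(\epsilon_0-Mr).
\end{equation}

Now suppose that some $\psi_n$ has a zero. The curves $\psi_m(I)$ have
finite length, hence no interior in $\CC$. So we can make $U$ zero-free by
adding arbitrarily small constants to the $\psi_m$. The new configuration
has $\min f_n<\frac12$, so its $w$ lies outside $B$ by
Lemma~\ref{site}(a), and (\ref{gap}) applies to it. Letting the constants
tend to zero, we again get $\Omr(U)\ge\mu+2(\epsilon_0-Mr)$.

In both cases $\Omr(U)>\mu+\epsilon_0$, because $2Mr<\epsilon_0$.
\QED

\section{Vortex planes}

We can now state and prove the result. Let $\tau_*$ be the sign of
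$\sin(HpL)/(Hp)$.

\begin{thm}\label{main}
Let $\sin(HpL)\ne0$. There are $\epsilon_0,r_0>0$, depending only on
$L,\kappa,H,p$, such that the following hold for all $N\ge1$ and
$0<r<r_0$.
\begin{enumerate}
\item[(a)] For each $\tau\in\{\pm1\}^N$, $\Omr$ has a zero-free critical
point $U^\tau$ with $e^{i\delta_n}=\tau_n$ for all $n$. Every critical
point with $\Omr\le\epsilon_0$ is gauge equivalent to one of these. If
$$r<r_1:=\min\Big\{r_0,\ \frac{\epsilon_0}{4NpL}\Big\},$$
there are exactly $2^N$ physically distinct critical points with
$\Omr\le\epsilon_0$.
\item[(b)] The global minimum of $\Omr$ is attained at the vortex plane
solution $U^*:=U^{(\tau_*,\dots,\tau_*)}$, and only at its gauge
transforms. No other $U^\tau$ is a local minimizer.
\item[(c)] Each $U^\tau$ has the expansion (\ref{jz})--(\ref{fn}) below,
and
$$\min\Omr=2Np\left(L-\left|\frac{\sin(HpL)}{Hp}\right|\right)r+O(Nr^2).$$
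\end{enumerate}
All remainders are uniform in $x$ and $n$, with constants depending only
on $L,\kappa,H,p$.
\end{thm}

\subsection{Counting and minimizing}

Given $\tau$, put $\sigma=\tau_*\tau$. Since $Z_n(w^\sigma)$ is real with
sign $\tau_*$, condition (\ref{signs}) at $w=w^\sigma$ says exactly that
$e^{i\delta_n}=\tau_n$. Let $U^\tau$ be a configuration with these
coordinates $(w^\sigma,\delta)$. By Lemmas~\ref{coords}, \ref{phases} and
\ref{convex}, the $2^N$ configurations $U^\tau$ are physically distinct,
and up to gauge they are all the zero-free critical points with $w\in B$.
By Lemma~\ref{local}, they include every critical point with
$\Omr\le\epsilon_0$. Moreover,
$$\Omr(U^\tau)=F_\sigma(w^\sigma)\le F_\sigma(0)
=rp\sum_{n=1}^N\big(2L-\sigma_n|Z_*|\big)\le4NpLr,$$
which is less than $\epsilon_0$ when $r<r_1$. This proves (a).

The solution $U^*$ corresponds to $\sigma=+$, so $\Omr(U^*)=\mu$. Let $U$
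be any configuration with $\Omr(U)\le\mu$. By Lemma~\ref{local} it is
zero-free with $w\in B$, and so
$$\mu\ge E(w,\delta)\ge F_+(w)\ge\mu .$$
Equality holds throughout. Hence $w=w^+$ by Lemma~\ref{convex}, and
$e^{i\delta_n}=\tau_*$ by (\ref{lower}). Thus $U$ is gauge equivalent to
$U^*$. Any other $U^\tau$ has some $\sigma_n=-1$. Multiplying
$\psi_n,\dots,\psi_N$ by $e^{is}$ changes only $\delta_n$, and lowers the
energy by $rp|Z_n|(1-\cos s)$. This proves (b).

\subsection{The solutions to first order in $r$}

Taylor's formula at the critical point $w^+$, together with
(\ref{hessian}) and $|w^+|_\infty\le2Mr$, gives $F_+(0)-\mu=O(Nr^2)$. This
is the stated value of the minimum.

To expand $U^\tau$, we introduce the in-plane current, the Josephson
current, and a primitive of the latter:
$$j_x^{(n)}=f_n^2V_n,\qquad
j_z^{(n)}=\frac{r\kappa^2p}2f_nf_{n-1}\sin\Phi_n,\qquad
J_n(x)=\int_{-L}^xj_z^{(n)}\,d\bar x .$$
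By convention $J_0,J_{N+1},\tau_0,\tau_{N+1},f_{-1},f_{N+1}$ are zero. Let
$d_n$ be the number of neighbors of the $n$th plane, so that $d_0=d_N=1$
and $d_n=2$ otherwise.

Stationarity in $\delta_n$ means $J_n(L)=0$. A variation $\zeta$ of
$\Phi_n$ therefore changes the coupling energy, to first order, by
$$\frac2{\kappa^2}\int_Ij_z^{(n)}\zeta\,dx
=-\frac2{\kappa^2}\int_IJ_n\zeta'\,dx .$$
In view of (\ref{stokes}), stationarity of $E$ in $b_n$, $V_n$ and $u_n$
now reads
\begin{gather}
b_n(x,t)=J_n(x),\qquad p\,j_x^{(n)}=J_n-J_{n+1},\label{EL1}\\
-\frac{u_n''}{\kappa^2}+(f_n^2-1)f_n+\frac{V_n^2f_n}{\kappa^2}
=\frac r2\big(f_{n-1}\cos\Phi_n+f_{n+1}\cos\Phi_{n+1}-d_nf_n\big),
\label{EL2}
\end{gather}
with $u_n'(\pm L)=0$.

The bound $|w^\sigma|_\infty\le2Mr$ gives $f_n=1+O(r)$ and
$e^{i\Phi_n}=\tau_ne^{iHpx}+O(r)$, uniformly on $I$. Put
$$\beta(x)=\int_{-L}^x\sin(Hp\bar x)\,d\bar x
=\frac{\cos(HpL)-\cos(Hpx)}{Hp}.$$
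Substituting in turn into the definition of $j_z^{(n)}$, into (\ref{EL1}),
and into (\ref{stokes}), we obtain
\begin{align}
j_z^{(n)}&=\frac{r\kappa^2p}2\,\tau_n\sin(Hpx)+O(r^2),\label{jz}\\
h&=H+\frac{r\kappa^2p}2\,\tau_n\beta(x)+O(r^2)
 \qquad(z_{n-1}<z<z_n),\label{h}\\
j_x^{(n)}&=\frac{r\kappa^2}2\,(\tau_n-\tau_{n+1})\beta(x)+O(r^2),
 \label{jx}\\
\Phi_n&=\delta_n+Hpx+\frac{r\kappa^2}2
 \big[(2+p^2)\tau_n-\tau_{n-1}-\tau_{n+1}\big]\int_0^x\beta\,d\bar x
 +O(r^2).\label{Phi}
\end{align}
In particular $V_n=O(r)$ uniformly, so (\ref{EL2}) becomes
$$-\kappa^{-2}u_n''+2u_n
=\frac r2\big[(\tau_n+\tau_{n+1})\cos(Hpx)-d_n\big]+O(r^2).$$
By the maximum principle, the inverse of the operator on the left, with
Neumann conditions, has norm at most $\frac12$ on $C(I)$. Hence
\begin{equation}\label{fn}
f_n=1+\frac r2\Big[(\tau_n+\tau_{n+1})\gamma(x)-\frac{d_n}2\Big]+O(r^2),
\end{equation}
where
$$\gamma(x)=\frac{\kappa^2}{H^2p^2+2\kappa^2}\left(\cos(Hpx)
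+\frac{Hp\sin(HpL)}{\sqrt2\,\kappa\sinh(\sqrt2\,\kappa L)}
\cosh(\sqrt2\,\kappa x)\right)$$
solves $-\kappa^{-2}\gamma''+2\gamma=\cos(Hpx)$ with $\gamma'(\pm L)=0$.
This completes the proof of Theorem~\ref{main}.
\QED

For $U^*$ we have $\tau_1=\dots=\tau_N$. To order $r$, the field and the
Josephson current are then the same in every gap, and in-plane current
flows only in the top and bottom planes. This is the vortex plane pattern.

\begin{rem}\rm
For $U^*$, write $\tau_*=e^{i\delta_*}$, so that
$\tau_*\cos(Hpx)=\cos(\delta_*+Hpx)$, and likewise for the sine. Then
(\ref{jz})--(\ref{fn}) become the expansions in section~4.2 of the arXiv
version of \cite{ABB}, with three differences.
\begin{enumerate}
\item[(a)] The constants $c_n$ left undetermined there in the expansion of
$\Phi_n$ vanish, because $\delta_n\in\{0,\pi\}$ exactly.
\item[(b)] The rate printed there as $\sqrt2/\kappa$ in the expansion of
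$f_n$ should be $\sqrt2\,\kappa$, as the equation for $\gamma$ requires.
The coefficient of the hyperbolic cosine changes accordingly.
\item[(c)] The formula given there for $\Phi_n$ is the one for interior
gaps, where the bracket in (\ref{Phi}) equals $p^2\tau_*$. In the two
outer gaps the bracket is $(1+p^2)\tau_*$, and for $N=1$ it is
$(2+p^2)\tau_*$.
\end{enumerate}
\end{rem}

\section{The range of validity}

In \cite{ABB} the Lyapunov--Schmidt manifold is shown to exist on an
interval of $r$ independent of $N$, but no such uniformity is obtained for
the interval on which it contains the global minimizer
\cite[Remark 3.3]{ABB}. Theorem~\ref{main}(b) provides this uniformity in
$N$, because $\rho$ and $M$ were determined by a single gap and the two
planes bounding it.

The number of planes enters $r_1$ only through the requirement that all
$2^N$ solutions have energy at most $\epsilon_0$. This cannot be avoided,
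since their energies are of order $Nr$. If the energy bound is replaced by
the condition $w\in B$, section~4.1 gives the count $2^N$ for all $r<r_0$.

We have not tracked how $r_0$ varies with $L$, $\kappa$ and $H$. The
estimates of that kind in section~5 of \cite{ABB} concern the
Lyapunov--Schmidt manifold, which is not needed here, and are not part of
their Theorem~4.1.

\end{document}
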